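# Local Droplets and the Suppression of Global Ferromagnetism by Disorder in a Model for Diluted Magnetic Semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The impurity-band model of Berciu and Bhatt is analyzed rigorously when the ratio $\lambda$ of the Mn spacing to the Bohr radius is large. In the infinite random alloy, spin correlations are proved to decay exponentially down to a temperature fixed by a percolation distance and the carrier fraction $p$. At $p=0.1$ this gives $T_C\le e^{-1.34\lambda}J$. Ferromagnetic droplets exist far above this scale, a periodic Mn array is aligned over exponentially long distances already below $e^{-\lambda}J$, and the Hartree-Fock transition stays of order $J$. Disorder therefore raises the droplet temperature and lowers the ordering temperature, both by exponentially large factors. For small $p$ the optimal exponent is found, and the polaron-percolation magnetization curve is derived from the microscopic Hamiltonian.

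---

Ferromagnetism in Ga$_{1-x}$Mn$_x$As and related diluted magnetic semiconductors is transmitted between randomly placed Mn spins by a small number of carriers. Whether this randomness helps or hinders the order has been disputed. Berciu and Bhatt [1] introduced an impurity-band model and found, in the Hartree-Fock (HF) approximation, that disorder raises the Curie temperature $T_C$. Mayr, Alvarez, and Dagotto [2] simulated the model and saw ferromagnetic (FM) droplets form at a temperature $T^\star$ and align only at a lower $T_C$, well below the HF value. They proposed that disorder raises $T^\star$ but lowers $T_C$. Simulations of the same model by Kennett, Berciu, and Bhatt [3] indicated instead a modest increase of $T_C$. Both studies used samples of about a hundred spins.

Analytical work on the dilute regime rests on percolation arguments, which go back to Korenblit, Shender, and Shklovskii [4]. Kaminski and Das Sarma [5] assumed carriers bound to random centers of density $n_h$. They obtained $\ln T_C\approx-0.86/(a_Bn_h^{1/3})$ and a universal magnetization curve. Percolation has also been applied to double exchange between Mn pairs [6]. For bound carriers, simulations again favor the disordered arrangement [7], while Ref. [8] argues that dense Mn regions weaken the order by depriving the rest of the sample of carriers. I know of no rigorous result on the Curie temperature of the model of Ref. [1]. Here the question is treated in the limit $x\to0$, with the fermions kept exactly and no assumption about where they localize.

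Each cation site of a cube of side $L$ carries a Mn ion with probability $x$. It is convenient to occupy a site when its Wigner-Seitz cell contains a point of a Poisson process. Lengths are measured in units in which this process has density one, and $\lambda=1/a_B\propto x^{-1/3}$. The ions then lie within $O(1/\lambda)$ of the Poisson points. The $N$ spins are classical, $\mathbf S_i=S\mathbf n_i$ with $|\mathbf n_i|=1$. After a shift of the energy zero, the one-particle Hamiltonian of Refs. [1–3] is

$$
h=\Delta Q+\sum_{e}V_e,\qquad
V_{\{i,j\}}=t_{ij}\big(|i\rangle\langle j|+|j\rangle\langle i|\big)+\tfrac12SJ_{ij}\big(|i\rangle\langle i|\,\mathbf n_j\!\cdot\!\boldsymbol\sigma+|j\rangle\langle j|\,\mathbf n_i\!\cdot\!\boldsymbol\sigma\big). \tag{1}
$$

Here $\Delta=JS$, $Q=\sum_i|i\rangle\langle i|(1+\mathbf n_i\cdot\boldsymbol\sigma)/2$, and $P=1-Q$. A bond $e=\{i,j\}$ of length $d_e=d_{ij}$ has $t_{ij}=2(1+\lambda d_{ij})e^{-\lambda d_{ij}}$ Ry and $J_{ij}=Je^{-2\lambda d_{ij}}$. I set $J=1$. The proofs also hold for the opposite overall sign of $t_{ij}$, advocated in Ref. [9].

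The spins have the weight $e^{-\Omega/T}$, where $\Omega=-T\,\mathrm{Tr}\ln(1+e^{-(h-\mu)/T})$. The chemical potential is chosen to give, on average, $p\le1/4$ carriers per Mn. Brackets denote thermal averages and a bar denotes the disorder average.

The symbol $\lesssim$ means $\le$ up to a power of $\lambda$, uniformly in $L$, the positions and the spins. The trace and Hilbert-Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. Three elementary facts are used throughout.

- A unit volume has $O(\lambda^3)$ lattice sites. Hence, for fixed $\kappa<1$, $\sum_{j:\,d_{ij}\ge r}e^{\kappa\lambda d_{ij}}\|V_{\{i,j\}}\|_1\lesssim e^{-(1-\kappa)\lambda r}$, and for $r=0$ the sum is bounded by a constant.
- A Hermitian perturbation changes $\Omega$ by at most its trace norm. The zero-temperature form $\Omega^0=-\mathrm{Tr}(h-\mu)_-$ differs from $\Omega$ by at most $2NT\ln2$.
- For $T\le1$, the configurations within an angle $T$ of a given one have measure at least $(cT)^{2N}$, and on them $\Omega$ varies by $O(NT)$.

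Join two Poisson points when they are closer than $r$, and call the components $r$-clusters. An infinite cluster appears at $r=r_c$, and numerically $r_c=0.8676$ [10]. For $r<r_c$ the cluster size has an exponential tail [11]. Also, $r_c\ge(12/11\pi)^{1/3}>0.702$, because in the exploration of a cluster each new ball shares at least $5/16$ of its volume with its parent.

Two points form a *mutual pair* if each is the nearest neighbor of the other. Two balls of radius $d$ with centers $d$ apart cover a volume $9\pi d^3/4$. Mutual pairs shorter than $D$ therefore have density $\nu(D)$, which defines a length $D_p$:

$$
\nu(D)=\tfrac8{27}\big(1-e^{-9\pi D^3/4}\big),\qquad \nu(D_p)=p. \tag{2}
$$

One finds $D_{0.1}=0.388$ and $D_{1/4}=0.640<r_c$. For small $p$, $D_p\simeq(3p/2\pi)^{1/3}$.

The HF result serves as a benchmark. At fixed $T$, dropping all $V_e$ changes the HF free energy per site by $O(x)$. For decoupled sites, a uniform magnetization $m$ costs $m^2[3T/2-\Delta^2p(2-p)/16T]+O(m^4)$. Hence $\liminf_{x\to0}T_C^{HF}\ge\Delta\sqrt{p(2-p)/24}$, which is $0.22J$ at $p=0.1$.

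The exact behavior is very different. Let $\Gamma(d)$ be the largest value of $\overline{\max_{i\in U,\,j\in U'}|\langle\mathbf n_i\cdot\mathbf n_j\rangle|}$ over cells $U,U'$ of the unit grid at distance at least $d$.

**Theorem 1.** *(a) Let $\tau<2r_c-D_p$. There is a length $b$ such that, for all small $x$, all large $L$ and all $T\ge e^{-\lambda\tau}$,*

$$
\Gamma(d)\le Ce^{-d/2b}, \tag{3}
$$

*where $C$ is an absolute constant.*

*(b) Let $u<r_c$ and let $p$ be small enough. Then the same holds for $\tau=up^{-1/3}$, with $b=b_0(u)p^{-1/3}$.*

With $m=|\sum_i\mathbf n_i|/N$, Eq. (3) implies $\overline{\langle m^2\rangle}\to0$ as $L\to\infty$. Thus

$$
T_C\le e^{-(2r_c-D_p-o(1))\lambda}. \tag{4}
$$

The exponent exceeds $1.34$ at $p=0.1$ and $1.09$ at $p=1/4$. At $p=0.1$ it exceeds $1$ even if only the proven lower bound on $r_c$ is used. The value $1$ is the one that belongs to the periodic system.

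**Theorem 2.** *(a) For each $\tau>0$ there is $d_0>0$ with the following property. In the random alloy at $T\le e^{-\lambda\tau}$, the angle between the spins of a mutual pair shorter than $d_0$ tends to zero in probability as $x\to0$, uniformly in large $L$.*

*(b) Place the ions on a simple cubic superlattice of unit spacing with periodic boundary conditions. If $T\ge e^{-\lambda\tau}$ with $\tau<1$, then $|\langle\mathbf n_i\cdot\mathbf n_j\rangle|\lesssim e^{-\lambda(1-\tau)}$ for $i\ne j$. If $T\le e^{-\lambda\tau}$ with $\tau>1$, then as $L\to\infty$*

$$
1-\langle\mathbf n_i\cdot\mathbf n_j\rangle\lesssim d_{ij}^2\,e^{-\lambda\min(\tau-1,\,1)}. \tag{5}
$$

For $0<\tau<1$, a finite fraction of the spins of the alloy is thus locked into droplets, while the spins of the superlattice are free. For $1<\tau<2r_c-D_p$, the superlattice is aligned over exponentially many spacings, while the correlation length of the alloy stays bounded.

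The reason is that close pairs capture the carriers and hold the Fermi level at least $e^{-\lambda D_p}$ below the level of a lone ion. A bond between droplets then acts only in second order, with strength at most about $t^2/|\mu|$. In the superlattice all sites are degenerate and hopping acts in first order. The proofs begin with the position of the Fermi level.

**Lemma 1.** *The following hold for large $\lambda$ and $L$.*

1. *For each $\tau>0$ there is $d_0\in(0,\tau)$ such that $T\le e^{-\lambda\tau}$ implies $|\mu|\le e^{-\lambda d_0}$.*
2. *If $D>D_p$ and $T\le e^{-\lambda D}$, then $\mu\le-e^{-\lambda D}$.*
3. *If $\varepsilon>0$, $p$ is small enough and $T\le e^{-\lambda}$, then $\mu\ge-e^{-\lambda(1-\varepsilon)D_p}$.*

*Proof.* The filling increases with $\mu$, so it suffices to evaluate it at trial values. If a unit vector $v$ satisfies $\|(h-E)v\|\ll|E-\mu|$, and $T\ll|E-\mu|$, then its occupation tends to $1$ for $E<\mu$ and to $0$ for $E>\mu$.

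Take $\mu=\mp e^{-\lambda D}$ and $T\ll|\mu|$. A site with no neighbor within $D$ then holds zero carriers for the upper sign and one for the lower sign. Such sites have density $e^{-4\pi D^3/3}$. Choosing $d_0<\tau$ with $2(1-e^{-4\pi d_0^3/3})<p$ proves statement 1.

Next suppose $|\mu|,T\le e^{-\lambda D}$. Consider a mutual pair of length $d<D$, with hopping $t$ and spin angle $\theta$. In isolation its two lower levels are the double-exchange levels $\pm t\cos(\theta/2)+o(t)$. Its coupling to the other sites has trace norm $o(t)$. Given all other spins, its energy is therefore a constant minus $t\cos(\theta/2)+o(t)$. Since $t/T\to\infty$, $\theta\to0$ in probability. The bonding state is then filled and the other three states are empty.

At $\mu=-e^{-\lambda D}$ the filling is thus at least $\nu(D)-o(1)$, which gives statement 2. The sites that have a neighbor within $D$ but belong to no mutual pair have density $O(D^6)$. For $T\ll|\mu|$ the filling is therefore at most $\nu(D)+O(D^6)+o(1)$, which gives statement 3. ∎

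Statement 1 and the alignment just shown prove Theorem 2(a).

To prove Theorem 1, divide the ions into *blocks*, the components of a graph whose edges are no longer than an integer $b$. The division may depend on the spins, but it must not change when the spins of any block are rotated rigidly. Bonds between different blocks are *links*, and their lengths must be bounded below by a fixed positive number.

Let $h(0)$ be $h$ without its links. For a set $X$ of links, put $V(s)=\sum_{e\in X}s_eV_e$ and $h(s)=h(0)+V(s)$, and let $\Omega(s)$ be the corresponding potential. Tile space with cubes of side $b$, and call a cube *bad* if it meets a block of diameter greater than $b$.

**Lemma 2.** *Fix $\varepsilon>0$. Suppose that, for all spins and all $X$, $\Omega(s)$ is analytic for complex $|s_e|\le e^{\varepsilon\lambda d_e}$ and satisfies*

$$
|\Omega(s)-\Omega(0)|\le T|X|. \tag{6}
$$

*Suppose also that any $k$ given cubes are all bad with probability at most $\delta^k$, where $\delta=10^{-3}$ and both positions and spins are random. Then (3) holds for large $\lambda$.*

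*Proof.* Write $\Omega=\Omega(0)+\sum_{X\neq\emptyset}\Phi_X$, with $\Phi_X=\sum_{Y\subset X}(-1)^{|X\setminus Y|}\Omega(1_Y)$. This term vanishes unless $X$ is connected through blocks, and it is invariant under a common rotation of the blocks that $X$ touches.

If $1_Y$ is replaced by $s1_Y$, the alternating sum is bounded by $2^{|X|}|X|T$ and vanishes when any $s_e=0$. The Schwarz lemma, applied in each variable, gives

$$
|\Phi_X|/T\le w_X\equiv\prod_{e\in X}4e^{-\varepsilon\lambda d_e}.
$$

Condition on the spins up to rotations of the individual blocks. As in the Fortuin-Kasteleyn representation [12], write $e^{w_X-\Phi_X/T}=1+(e^{w_X-\Phi_X/T}-1)$, and call $X$ *open* when the second term is chosen. Given the rotations, the connected sets $X$ are open independently, with probabilities at most $2w_X$. Given the open sets, groups of blocks not joined by them are oriented independently and uniformly. So $|\langle\mathbf n_i\cdot\mathbf n_j\rangle|$ is at most the probability that the blocks of $i$ and $j$ are joined.

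In a shortest joining chain of open sets, only consecutive members touch a common block. The chain can be recovered from its union $X$ by recording whether each link lies in an odd member, an even member, or both. Given the blocks, the joining probability is therefore at most $\sum_X\prod_{e\in X}24e^{-\varepsilon\lambda d_e}$. The sum runs over connected sets $X$ that join the two blocks, including the empty set if the blocks coincide.

Let $\mathcal A_1$ be the set of cubes met by the straight segments of $X$. Add the cubes of $U$ and $U'$, and the cubes met by those blocks of diameter greater than $b$ that touch $X$ or contain $i$ or $j$. The resulting set $\mathcal A$ is connected, counting contact at corners, and has at least $d/(\sqrt3\,b)$ cubes. All but two of the cubes of $\mathcal A\setminus\mathcal A_1$ are bad.

A link meets $n_e=O(d_e)$ cubes, so $24e^{-\varepsilon\lambda d_e}\le\delta^{n_e}e^{-\varepsilon\lambda d_e/2}$ for large $\lambda$. The sum over all $X$ with a given $\mathcal A_1$ is then at most

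$$
\delta^{|\mathcal A_1|}\prod_{e\subset\mathcal A_1}\big(1+e^{-\varepsilon\lambda d_e/2}\big)\le(2\delta)^{|\mathcal A_1|},
$$

where the product runs over links with both ends in $\mathcal A_1$. Averaging and summing over $\mathcal A_1\subset\mathcal A$ gives $\delta^{-2}(3\delta)^{|\mathcal A|}$. At most $(26\mathrm e)^k$ connected sets of $k$ cubes contain a given cube. Hence $\Gamma(d)\le\delta^{-2}\sum_{k\ge d/\sqrt3b}(0.22)^k$, which implies (3). ∎

The obstacle to (6) is that some groups of ions have a level close to $\mu$. These are collected in a *core* $A$ and treated nonperturbatively. The remaining sites form the *background* $B$. Let $\phi_i$ be the distance from $i$ to the core. Given lengths $r$ and $R$, define the blocks by joining $i$ and $j$ when

$$
d_{ij}<r\quad\text{or}\quad\phi_i+d_{ij}+\phi_j<2R. \tag{7}
$$

Let $h_B(s)$ be the restriction of $h(s)$ to $B$, with potential $\Omega_B(s)$. Put $G(s)=(z-h_B(s))^{-1}$, where $z=\mu+i\omega$ and $\omega$ is an odd multiple of $\pi T$.

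**Lemma 3.** *Let $e^{-\lambda\tau}\le T\le1/\lambda$, $|\mu|\le1$ and $0<\kappa<1-\varepsilon$. Suppose that, for all $\omega$ and all $|s_e|\le e^{\varepsilon\lambda d_e}$,*

$$
\|e^{\pm\lambda\kappa\phi}G(s)e^{\mp\lambda\kappa\phi}\|\lesssim e^{\lambda c_0},\qquad|\Omega_B(s)-\Omega_B(0)|\le\tfrac12T|X|, \tag{8}
$$

*with $c_0\ge0$. If $2\kappa R-2c_0>\tau$, then (6) holds for large $\lambda$.*

*Proof.* Since $V(s)$ is traceless, the product formula for $\cosh$ gives

$$
\Omega(s)-\Omega(0)=-T\sum_\omega\ln\frac{\det(z-h(s))}{\det(z-h(0))}, \tag{9}
$$

and likewise for $B$. We have $\det(z-h)=\det(z-h_B)\det M$, with the Schur complement $M=z-h_A-h_{AB}Gh_{BA}$.

Put $W=1_A+Gh_{BA}$ and $\tilde W=1_A+h_{AB}G$. Evaluating $\tilde W(s)(z-h)W(0)$ for $h=h(s)$ and for $h=h(0)$ gives

$$
M(s)-M(0)=-\tilde W(s)V(s)W(0).
$$

By (8), both $e^{\lambda\kappa\phi}W$ and $\tilde We^{\lambda\kappa\phi}$ have norm $\lesssim e^{\lambda c_0}$. Every link obeys $\phi_i+d_{ij}+\phi_j\ge2R$, and hence also $\phi_i+d_{ij}\ge R$. Therefore $e^{-\lambda\kappa\phi}V(s)e^{-\lambda\kappa\phi}$ has norm $\lesssim e^{-2\lambda\kappa R}$ and trace norm $\lesssim|X|e^{-2\lambda\kappa R}$. Finally, $\|M(0)^{-1}\|\le1/|\omega|$, because $M(0)^{-1}$ is a corner of the resolvent of the Hermitian matrix $h(0)$.

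It follows that $M(s)$ is invertible and

$$
\big|\ln\det M(0)^{-1}M(s)\big|\lesssim|X|\,e^{-\lambda(2\kappa R-2c_0)}/|\omega|.
$$

The sum over $|\omega|\le T^{-2}$ is $o(|X|)$. At larger frequencies, tracelessness makes the terms of (9) $O(|X|/\omega^2)$, both for the full system and for $B$. These sum to $O(T|X|)=o(|X|)$. Adding the bound on $\Omega_B$ proves (6). ∎

One more tool is needed, which excludes accidental cancellations.

**Lemma 4.** *Fix $D>0$ and a finite number of points. For almost all positions, the numbers $\sum_e\alpha_ed_e+kD$ are distinct for distinct choices of the integers $\alpha_e,k$. A polynomial in the $\lambda d_e$ either vanishes for all positions or is almost surely asymptotic to a nonzero multiple of a power of $\lambda$. This remains true if the points are displaced by $O(1/\lambda)$.*

*Proof.* Configurations of distinct points in three dimensions form a connected set, on which the $d_e$ are real analytic. A polynomial in them is therefore zero everywhere or nonzero almost everywhere. A nontrivial linear combination of the $d_e$ is not constant, since it has a conical singularity where two points meet. For the second claim, apply the same dichotomy to each homogeneous part of the polynomial. ∎

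*Proof of Theorem 1(a).* Choose $D_p<D<r<r_c$ and $\varepsilon>0$ such that

$$
\tau<2(1-\varepsilon)r-D,\qquad(1-2\varepsilon)r>D+\varepsilon.
$$

Put $\eta=e^{-\lambda D}$ and fix a large integer $N_0$. If $T\ge\eta$, let the core be empty. If $T<\eta$, let it consist of the $r$-clusters that have more than $N_0$ sites or are *resonant*. A cluster is resonant if, in isolation and with its current spins, it has a level within $\eta$ of $\mu$. This property is unchanged by a rigid rotation of the cluster.

In both cases each background cluster has a resolvent of norm at most $1/\max(\eta,|\omega|)$. The remaining terms of $h_B(s)$ have norm $\lesssim e^{-(1-\varepsilon)\lambda r}\ll\eta$. Hence $\|G(s)\|\le2/\max(\eta,|\omega|)$.

Expand the background version of (9) in $V$. Since $G(0)$ does not connect different blocks, the first order contains only the exchange part of $V$, and is $\lesssim|X|e^{-(2-\varepsilon)\lambda r}$. The higher orders are bounded by

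$$
T\sum_\omega\|G(0)\|^2\|V\|_2^2\lesssim|X|\,e^{-2(1-\varepsilon)\lambda r}/\eta\ll T|X|.
$$

This is the second half of (8). When the core is empty it is already (6).

Otherwise take $\kappa=\varepsilon/(N_0r)$ and use the Combes-Thomas argument [13]. Conjugation by $e^{\pm\lambda\kappa\phi}$ increases each cluster resolvent by a factor of at most $e^{\varepsilon\lambda}$. It leaves the remaining terms $\lesssim e^{-(1-2\varepsilon)\lambda r}$. The Neumann series still converges, so (8) holds with $c_0=D+\varepsilon$. Choose $2R=(\tau+2c_0+1)/\kappa$ and $b=\lceil2R\rceil$, so that $b$ is of order $N_0$. Lemma 3 gives (6).

It remains to estimate the bad cubes. Within $2b$ of a bad cube there must be a cluster that is resonant or has more than $N_0$ sites. The second possibility has probability at most $Cb^3e^{-cN_0}$, which is as small as desired. Resonances matter only for $T<\eta$. In that case Lemma 1 gives $-e^{-\lambda d_0}\le\mu\le-e^{-\lambda D'}$ for some $D'\in(D_p,D)$, so $|\mu|$ is exponentially larger than $\eta$.

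For an isolated cluster with at most $N_0$ sites, let $E_k$ be the minimum over the spins of the sum of the $k$ lowest levels. Call the cluster *exceptional* if some $E_{k+1}-E_k$ lies in $[2\mu,\mu/2]$. This depends only on the positions.

Exceptional clusters are rare. By the Tarski-Seidenberg theorem [14], $E_{k+1}-E_k$ is a semialgebraic function of the $t_e$ and $J_e$. Its graph is described by the signs of finitely many polynomials in $t_e$, $J_e$ and an energy $E$. At each value of the couplings, $E_{k+1}-E_k$ is a root of one of these that is not identically zero in $E$, since otherwise the graph would contain a vertical interval.

Substitute the forms of $t_e$ and $J_e$, and pass to a subsequence along which $-\lambda^{-1}\ln|\mu|$ converges. The limit is positive. By Lemma 4, for almost all positions a single term of the polynomial dominates throughout $E\in[2\mu,\mu/2]$, so there is no root there. The probability of an exceptional cluster near a given cube thus tends to zero.

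Now suppose that a nonexceptional cluster has its $(k+1)$th level within $\eta$ of $\mu$. Filling either $k$ or $k+1$ levels then costs at most $2N_0\eta$ more than $\Omega^0$. Therefore

$$
\Omega^0+2N_0\eta\ge\max\{E_k-k\mu,\;E_{k+1}-(k+1)\mu\}\ge\min\Omega^0+|\mu|/2 .
$$

The coupling of the cluster to all other sites has trace norm $\lesssim e^{-\lambda r}\ll|\mu|$. Whatever the other spins are, the conditional probability of resonance is then at most $(cT)^{-2N_0}e^{-|\mu|/3T}$. This vanishes faster than any power of $\lambda$.

Among $k$ given cubes, at least $k/10^3$ have all their indices congruent modulo $10$. For these cubes the positional events are independent, and the resonance bounds multiply by successive conditioning. Taking first $N_0$ and then $\lambda$ large gives the hypothesis of Lemma 2. ∎

*Proof of Theorem 1(b).* For $T\ge e^{-\lambda}$, use part (a) with the parameters chosen for $p=0.1$. They remain admissible at all smaller $p$.

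Let $T\le e^{-\lambda}$. Fix $u'\in(u,r_c)$ and $\varepsilon<1/8$ so small that $\kappa=1-4\varepsilon$ satisfies $\kappa u'>u$, and $(1+4\varepsilon)u'<r_c$. Put

$$
r=D=(1+4\varepsilon)D_p,\qquad D'=(1+\varepsilon)D_p,\qquad2R=u'p^{-1/3}.
$$

Lemma 1 gives $\mu\le-e^{-\lambda D'}$. Let the core consist of the sites with a neighbor closer than $D$, or with two neighbors within $D/\varepsilon$.

Every bond with an end in $B$ has length at least $D$, so $\|h_B(s)-\Delta Q\|\le|\mu|/2$. The Hermitian part of $h_B(s)-\mu$ is then at least $|\mu|/2$, and the Fermi function of $h_B(s)$ has norm at most $2e^{-|\mu|/2T}$. Thus $|\Omega_B(s)-\Omega_B(0)|\le2e^{-|\mu|/2T}\|V\|_1\ll T|X|$.

Expand $G(s)$ about $(z-\Delta Q)^{-1}$, whose norm is at most $1/|\mu|$. The on-site corrections are exponentially small. A step of length $d$ contributes $\lesssim e^{-\varepsilon\lambda d}e^{-\lambda[(1-2\varepsilon)d-D']}$, and the square bracket is nonnegative.

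Erase the loops of a walk from $i$ to $j$, and let $l\ge d_{ij}$ be the remaining length. No two consecutive steps are now both shorter than $D/\varepsilon$, since the site between them would lie in the core. There are thus at most $2\varepsilon l/D+1$ steps, and the brackets add up to at least $\kappa d_{ij}-D$. The factors $e^{-\varepsilon\lambda d}$ make the sum over walks converge. Hence

$$
\|G_{ij}\|\le e^{2\lambda D}e^{-\lambda\kappa d_{ij}}\Lambda_{ij},
$$

where the row and column sums of $\Lambda$ are at most $2$. This proves (8) with $c_0=2D$. For small $p$ we have $2\kappa R-2c_0>up^{-1/3}$, and (6) follows.

By (7), every block with more than one site lies in a connected union of balls of radius $R$ centered on core sites. Measure lengths in units of $p^{-1/3}$ and let $p\to0$. Sites with two neighbors within $D/\varepsilon$ have original density $O(p^2)$ and disappear from bounded regions. The midpoints of the pairs shorter than $D$ converge to a Poisson process [11,15] of density $(1+4\varepsilon)^3$. For this process, balls of diameter $u'$ are subcritical.

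A cube of side $b\simeq b_0p^{-1/3}$ is therefore bad with probability at most $Cb_0^3e^{-cb_0}+o(1)$. A bad cube contains the start of a path in a block that reaches distance $b/2$, and this event depends only on the positions within $4b$. Using well-separated cubes as before, Lemma 2 applies. ∎

To prove that order does set in, one must control the antiferromagnetic superexchange that competes with double exchange at finite $\Delta$. Define a spin-independent matrix by

$$
K_{ij}=t_{ij}\ \ (i\ne j),\qquad K_{ii}=-\mu-\tfrac S2\sum_{j\ne i}J_{ij},
$$

and write $K=K_+-K_-$ for its positive and negative parts. Let $\mathcal E$ be the excess of $\Omega^0$ over its value for fully aligned spins. The next bound is a quantitative, finite-$\Delta$ relative of the Berezin-Lieb trace inequality [16].

**Lemma 5.** *Suppose $\|K\|\le\Delta/4$, and let $\gamma$ project onto the negative subspace of $K+\Delta Q$. Then*

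$$
\mathcal E\ge\tfrac12\|\gamma PK_+^{1/2}\|_2^2+\|(1-\gamma)PK_-^{1/2}\|_2^2-\frac2\Delta\|QK_-P\|_2^2 . \tag{10}
$$

*Proof.* We have $h-\mu\ge K+\Delta Q$. For aligned spins, $\Omega^0=-\sum_i(K_-)_{ii}$, and this number equals $-\mathrm{Tr}\,K_-P$ for every spin configuration. With $q=\mathrm{Tr}\,Q\gamma$, it follows that

$$
\mathcal E\ge\mathrm{Tr}\,K_+\gamma+\mathrm{Tr}\,K_-(P-\gamma)+\Delta q.
$$

Insert $1=P+Q$ and put $y=\|QK_-P\|_2$. The Cauchy-Schwarz inequality gives

$$
\mathrm{Tr}\,K_+\gamma\ge\tfrac12\|\gamma PK_+^{1/2}\|_2^2-\|K\|q,
$$

$$
\mathrm{Tr}\,K_-(P-\gamma)\ge\|(1-\gamma)PK_-^{1/2}\|_2^2-\|K\|q-2y\sqrt q .
$$

Finally, $\Delta q/2-2y\sqrt q\ge-2y^2/\Delta$. ∎

*Proof of Theorem 2(b).* The coupling of one site to all the others has trace norm $\lesssim e^{-\lambda}$. This proves the claim for $\tau<1$.

Let $\tau>1$, and let $t_1$ be the nearest-neighbor hopping. For $\mu=O(t_1)$, Eq. (10) gives $\mathcal E\ge-CNt_1^2$. Restricting the spin integral to a small cap gives the opposite bound on the free energy. The free energy per site thus equals that of the polarized band up to $O(t_1^2+T\ln(1/T))=o(t_1)$. By concavity in $\mu$, the ratio $\mu/t_1$ converges to the Fermi energy $\epsilon_F$ of the simple cubic band at filling $p$.

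The mean of $\Omega$ is at most the free energy, because relative entropy is nonnegative. Hence $\langle\mathcal E\rangle\le CNT\ln(1/T)$.

Let $\hat{\mathbf n}(\mathbf q)=N^{-1}\sum_j\mathbf n_je^{-i\mathbf q\cdot\mathbf r_j}$. The $2\times2$ block of $P$ between a filled Bloch state $\mathbf k$ and an empty one $\mathbf k+\mathbf q$ has squared Hilbert-Schmidt norm $|\hat{\mathbf n}(\mathbf q)|^2/2$. Split $P=P\gamma P+P(1-\gamma)P$. The first two terms of (10) control the two parts, with weights $K_+(\mathbf k+\mathbf q)$ and $K_-(\mathbf k)$. This yields

$$
\frac{\mathcal E}N\ge\frac18\sum_{\mathbf q}w(\mathbf q)|\hat{\mathbf n}(\mathbf q)|^2-Ct_1^2,\qquad
w(\mathbf q)=\frac1N\sum_{\mathbf k}\min\{K_-(\mathbf k),K_+(\mathbf k+\mathbf q)\}. \tag{11}
$$

As $x\to0$, $K(\mathbf k)/t_1$ converges with its derivatives to $2\sum_\alpha\cos k_\alpha-\epsilon_F$. For $L\to\infty$, this gives $w(\mathbf q)\ge ct_1|\mathbf q|^2$ throughout the Brillouin zone, as follows. At small $\mathbf q$, a layer of volume of order $|\mathbf q|$ near the Fermi surface has both energies of order $t_1|\mathbf q|$. Elsewhere the limit of $w/t_1$ is continuous, and it can vanish only if the Fermi sea is invariant under translation by $\mathbf q$. That forces $\mathbf q=0$, because the nearest-neighbor Fourier coefficients of the sea are nonzero.

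Thus $\sum_{\mathbf q}|\mathbf q|^2\langle|\hat{\mathbf n}(\mathbf q)|^2\rangle\lesssim e^{-\lambda(\tau-1)}+e^{-\lambda}$. Since $1-\cos(\mathbf q\cdot\mathbf r)\le|\mathbf q|^2|\mathbf r|^2/2$, Eq. (5) follows. ∎

At strong compensation the percolation picture can be made exact. Let $\mathcal V(u)$ be the volume fraction of the infinite cluster formed by balls of diameter $u$ around Poisson points of unit density. It vanishes for $u<r_c$ and is positive for $u>r_c$. In a large cube, only one cluster occupies a finite fraction of the volume [11,17]. Two random points are therefore connected with probability tending to $\mathcal V(u)^2$.

**Theorem 3.** *Let $T=\exp(-\lambda up^{-1/3})$ and $L=L_0p^{-1/3}$, where $u$ is a continuity point of $\mathcal V$. Take $x\to0$, then $p\to0$, then $L_0\to\infty$. In this limit $\overline{\langle m^2\rangle}\to\mathcal V(u)^2$.*

This is the curve predicted in Ref. [5], with the carrier density $n_h=p$. The binding centers, which were assumed there, arise here as the closest Mn pairs. The theorem also shows that the constant $r_c$ in Theorem 1(b) cannot be increased.

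*Proof.* The derivation of (6) in Theorem 1(b) works for any $u'>u$, subcritical or not. At fixed $N$ it gives $\Phi_X/T\to0$, so spins in different blocks become uncorrelated. The blocks lie in clusters of balls of scaled diameter $u'$, and $u'$ and $\varepsilon$ may be taken arbitrarily close to $u$ and $0$. It remains to show that clusters of balls of any scaled diameter below $u$ are aligned.

Pass to a subsequence along which $-\lambda^{-1}\ln|\mu|\to D$. By Lemma 1, $D/D_p\to1$ as $p\to0$. With probability tending to one, no site has two neighbors within $2D_p$. The sample then consists of *dimers* shorter than $D$ and unpaired sites, and all couplings outside the dimers are $o(|\mu|)$. Fix such positions, generic in the sense of Lemma 4. The dimer hoppings $t_a$ are exponentially larger than $|\mu|$ and exponentially separated from each other.

The matrix $K$ has one negative eigenvalue, $-t_a(1+o(1))$, for each dimer $a$. Let $\psi_a$ be the eigenvector, and denote one site of the dimer also by $a$. Two properties of $\psi_a$ are needed.

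1. For an unpaired site $j$, $|\psi_a(j)|\ge e^{-\lambda d_{aj}}$.
2. On any other dimer $\{j,j'\}$, one of the two components is negligible compared with the other.

To prove them, consider the eigenvalue equation for $K+\mu$. Divide the rows of each stronger dimer by its own hopping, and all other rows by $t_a$. The equation then depends on finitely many exponentially small ratios of couplings. When these vanish, the bonding state of $a$ is a nondegenerate solution. By the implicit function theorem, $\psi_a$ is a convergent power series in the ratios. By Lemma 4, each nonzero component is asymptotic to its leading term, a rational function of the $\lambda d_e$ times $e^{-\lambda\sum\alpha_ed_e}$.

For unpaired $j$, the series contains $t_{aj}/t_a$ with a nonzero coefficient. No other monomial has the same exponents $\alpha_e$, since $\sum_e\alpha_e$ counts the factors $J_e$ in a monomial. The leading term is at least this large, which gives property 1. Reversing the sign of all hoppings at a site $j$ outside dimer $a$ reverses $\psi_a(j)$ and no other component. Thus $\sum_{e\ni j}\alpha_e$ is odd in $\psi_a(j)$ and even in $\psi_a(j')$. The two leading exponents differ, which gives property 2.

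Let $\sigma_a$ be the spinor parallel to $\mathbf n_a$, and put $\chi_a=P(\psi_a\otimes\sigma_a)$. Then

$$
|\chi_a(j)|=\tfrac12|\psi_a(j)|\,|\mathbf n_j-\mathbf n_a|,\qquad Y\equiv\sum_at_a\|\chi_a\|^2 .
$$

Since $\|QK_-P\|_2^2=\frac14\sum_{ij}(K_-)_{ij}^2|\mathbf n_i-\mathbf n_j|^2$, the negative term of (10) is at most $C\sum_at_a^2\|\chi_a\|^2=o(Y)$. The second term of (10) is at least $\frac12\sum_at_a\|(1-\gamma)\chi_a\|^2$.

By the proof of Lemma 1, we may restrict to spins for which each dimer is aligned up to an angle $o(1)$. Then $\gamma$ differs by $o(1)$ in norm from the projector onto the bonding states. Up to an error $o(\|\chi_a\|^2)$, the quantity $\|(1-\gamma)\chi_a\|^2$ therefore includes $|\chi_a(j)|^2$ for each unpaired site. For each dimer it includes at least $\frac12(|\chi_a(j)|-|\chi_a(j')|)^2$.

On dimer $a$ itself, one component of $\chi_a$ is zero. On another dimer $a'=\{j,j'\}$, label the sites so that $\psi_a(j')=o(\psi_a(j))$. The triangle inequality for the spins gives

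$$
|\chi_a(j')|\le o(1)|\chi_a(j)|+C|\psi_a(j')|\,\|\chi_{a'}\| .
$$

The eigenvalue equation gives $\psi_a(j')=o(|\mu|/t_a)$, so $t_a\psi_a(j')^2=o(t_{a'})$. The last term thus costs only $o(Y)$ after summation. Altogether, $\mathcal E\ge cY$.

Comparison with a small cap of aligned spins shows that $\mathcal E\le\lambda^2T$ with probability tending to one. Using property 1 and $t_a\ge e^{-\lambda D}$, we obtain for every unpaired $j$

$$
|\mathbf n_j-\mathbf n_a|^2\lesssim T\,e^{\lambda(D+2d_{aj})}.
$$

Each dimer therefore aligns all unpaired spins within a distance $(up^{-1/3}-D)/2$. As $p\to0$, these spins become dense on the scale $p^{-1/3}$, so overlapping balls share spins and align with each other. On the same scale, the dimers converge to a Poisson process of unit density.

In the limit, two randomly chosen spins are thus parallel with probability at least $\mathcal V(u)^2$, and they lie in a common block with probability at most $\mathcal V(u)^2$. Pairs in different blocks do not contribute to $\langle m^2\rangle$. ∎

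These results have definite limits. They are asymptotic in $\lambda$ and give no numerical bound at the doping $x=0.02$ of Ref. [2], where $\lambda\approx1.7$. They therefore do not contradict the simulations of Ref. [3]. Theorem 1 holds in the infinite system at fixed small $x$. The ordering statements are weaker: Eq. (5) gives alignment over exponentially long but finite distances, and Theorem 3 takes $x\to0$ before the sample grows. Long-range order in the infinite system at fixed $x$ is not proved for either arrangement. In particular, the nature of the low-temperature phase of the infinite alloy remains open.

In summary, the separation of the droplet temperature from the Curie temperature, seen in small samples in Ref. [2], holds in the thermodynamic limit of the dilute model and is exponentially large. HF theory overestimates $T_C$ by an exponentially large factor. Random Mn positions create local ferromagnetism far above the temperature at which a periodic array aligns, and they keep the alloy paramagnetic far below it. At strong compensation, the optimal exponent and the magnetization curve follow from the percolation of droplets centered on close Mn pairs.

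---

[1] M. Berciu and R. N. Bhatt, Phys. Rev. Lett. **87**, 107203 (2001).

[2] M. Mayr, G. Alvarez, and E. Dagotto, Phys. Rev. B **65**, 241202 (2002).

[3] M. P. Kennett, M. Berciu, and R. N. Bhatt, Phys. Rev. B **66**, 045207 (2002); cond-mat/0203173.

[4] I. Ya. Korenblit, E. F. Shender, and B. I. Shklovskii, Phys. Lett. A **46**, 275 (1973).

[5] A. Kaminski and S. Das Sarma, Phys. Rev. Lett. **88**, 247202 (2002).

[6] S. C. Erwin and A. G. Petukhov, Phys. Rev. Lett. **89**, 227201 (2002).

[7] R. N. Bhatt *et al.*, "Diluted magnetic semiconductors in the low carrier density regime," cond-mat/0111184.

[8] "Clustering induced suppression of ferromagnetism in diluted magnets," cond-mat/0608474.

[9] C. Timm, F. Schäfer, and F. von Oppen, Comment on Ref. [1], cond-mat/0111504.

[10] C. D. Lorenz and R. M. Ziff, J. Chem. Phys. **114**, 3659 (2001).

[11] M. D. Penrose, *Random Geometric Graphs* (Oxford University Press, 2003), Chaps. 3, 9 and 10.

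[12] C. M. Fortuin and P. W. Kasteleyn, Physica **57**, 536 (1972); R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[13] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[14] J. Bochnak, M. Coste, and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998), Chap. 2.

[15] B. Silverman and T. Brown, J. Appl. Probab. **15**, 815 (1978).

[16] F. A. Berezin, Math. USSR Izv. **6**, 1117 (1972); E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[17] M. D. Penrose and A. Pisztora, Adv. Appl. Probab. **28**, 29 (1996).
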